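\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Expanding maps with power-law memory]{Physical measures and decay of correlations for expanding maps with power-law memory and for fractional difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

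\begin{abstract}
We study piecewise expanding interval maps with a small memory term, in which the state $k$ steps in the past acts with strength $k^{-p}$. For every $p>1$ we prove that there is a unique physical measure, independent of the prehistory. Up to logarithmic factors, equilibrium is approached at rate $n^{1-p}$ and correlations decay at rate $n^{-p}$. Both exponents are optimal, and the central limit theorem holds.

These results apply to chaotic Caputo difference equations of order close to one, in particular to the fractional tent map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recursion has \emph{memory} when the next state depends on earlier states as well as on the present one. If the recursion is chaotic, one would like to describe it statistically. The first questions are whether the time averages of typical solutions converge, whether the limit depends on the remote past, and how fast correlations decay.

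We consider memory that fades like a power of the elapsed time. The main examples are the \emph{fractional maps}, obtained by replacing the difference $x_{n+1}-x_n$ with a difference of non-integer order $\alpha$. Their chaotic behavior has been the subject of many numerical studies; see \cite{TZ,ET,WB} for the models and early simulations. There are rigorous results on the stability of equilibria \cite{CGN} and on the absence of periodic solutions \cite{DFP}. As far as we know, the three questions above have not been answered for any chaotic fractional map. We answer them for piecewise expanding maps and orders close to one.

The available theories do not reach this situation. With one step of memory one obtains maps of Lozi type, which are well understood \cite{CL,Yo}. The theory of SRB measures in infinite dimension \cite{BY,LLL} requires exponential contraction in all but finitely many directions, while here the past is forgotten polynomially. Contracting fibers over a mixing base are treated in \cite{AGP,Kl,AB}, and \cite{Kl} allows slow contraction, but in a skew product the fiber does not act back on the base. Coupled lattices of piecewise expanding maps are understood for short range coupling \cite{KL}, and long range coupling has been treated for analytic circle maps \cite{Ru}.

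The range $1<p\le2$, which contains the fractional maps of order less than one, has a further difficulty. Two different prehistories exert forces at time $n$ which differ by about $n^{1-p}$, and this is not summable. So the usual Borel--Cantelli construction of stable manifolds avoiding the discontinuities is unavailable, and so are arguments based on summable variations such as \cite{BFG}. For $1<p<2$, a spin chain with interaction $k^{-p}$ can even have a phase transition \cite{Dy}.

For this reason we change one past state at a time, and bound its influence on the future by induction. This is the pattern of Dobrushin's comparison method \cite{Do,Fo}; a related decoupling is used in \cite{KL}. A deterministic system has no transition probabilities to compare, so we average along unstable curves, in the manner of the standard pairs of \cite{CD}. As in \cite{AGP}, we estimate separately the discrepancy along the fibers, which here are the histories, and the discrepancy between the marginals on the base. The new step is to control the feedback of the first on the second. Moving a past state displaces the endpoints of the image curves, and so leaves unmatched pieces of some small mass $\eta$. These pieces need about $\log(1/\eta)$ iterates to spread out, as in Keller's stability estimate \cite{Ke}. We show that the history they write in the meantime can be erased at a cost which is almost linear in $\eta$.

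\subsection{Statement of the results}

Let $I=[0,1]$ and let $T:I\to I$ satisfy the following conditions.
\begin{enumerate}
\item[(H1)] A finite set $\cC\subset(0,1)$ divides $I$ into \emph{branch intervals}, each point of $\cC$ being assigned to one of its two sides. On each branch interval, $T$ extends to a $C^2$ map of the closure into $(0,1)$, with $|T'|\ge\kappa>1$.
\item[(H2)] No point of $\cC$ is periodic. That is, there is no cycle $y_0,\dots,y_n=y_0$ with $n\geq1$ and $y_0\in\cC$ in which every $y_{j+1}$ is a one-sided limit of $T$ at $y_j$.
\item[(H3)] $T$ has a unique absolutely continuous invariant probability, and it is mixing.
\end{enumerate}
We study the recursion
\begin{equation}\label{eq:rec}
x_{n+1}=T(x_n)+\sum_{k\ge0}g_k(x_{n-k}),\qquad
\|g_k\|_{C^2}\le\eps a_k,\qquad a_k=(k+1)^{-p}.
\end{equation}
Here and below, the $C^r$ norm is the largest of the sup norms of the derivatives of order at most $r$.

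The phase space is the set $\Omega$ of \emph{histories} $\xi=(\xi_0,\xi_1,\dots)$ with $\xi_k\in I$, where $\xi_k$ is the state $k$ steps ago. It is compact for the distance $\sum_ka_k|\xi_k-\xi'_k|$, and we write $L(\phi)$ for the Lipschitz constant of $\phi:\Omega\to\mathbb R$. For small $\eps$ the recursion defines a map of $\Omega$,
\[
F(\xi)=(f(\xi),\xi_0,\xi_1,\dots),\qquad f(\xi)=T(\xi_0)+\sum_{k\ge0}g_k(\xi_k).
\]
An \emph{initial line} is a map $\gamma:I\to\Omega$ of one of two kinds. The first is $\gamma(x)=(x,z)$, where $z=(z_1,z_2,\dots)$ is an arbitrary fixed prehistory. The second is the \emph{diagonal} $\gamma(x)=(x,x,\dots)$. We denote by $\var\rho$ the essential variation of a function $\rho$ extended by zero to $\mathbb R$.

\begin{maintheorem}\label{thA}
Let $T$ satisfy {\rm(H1)--(H3)} and let $1<p_0\le p_1$. There are $\eps_0,C>0$ such that, for $p\in[p_0,p_1]$ and $\eps\le\eps_0$, the map $F$ has an invariant probability $\mu$ with the following properties.
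\begin{enumerate}
\item For every initial line $\gamma$ and Lebesgue almost every $x\in I$,
\[
\frac1n\sum_{j<n}\phi(F^j\gamma(x))\to\int\phi\,d\mu\qquad\text{for all continuous }\phi.
\]
\item For every initial line $\gamma$, every probability density $\rho$ on $I$ and every $n\ge2$,
\[
\Big|\int\phi(F^n\gamma(x))\rho(x)\,dx-\int\phi\,d\mu\Big|
\le C\,L(\phi)\var\rho\;\frac{(\log n)^{p+1}}{n^{p-1}}.
\]
\item The law of $\xi_0$ under $\mu$ has a density of bounded variation.
\end{enumerate}
\end{maintheorem}

Item (1) determines $\mu$, and we call it the \emph{physical measure}. Correlations in equilibrium decay faster, by one full power of $n$.

\begin{maintheorem}\label{thB}
In the setting of Theorem \ref{thA}, for Lipschitz $\phi,\psi$ and $n\ge2$,
\[
\big|\Cov_\mu(\psi,\phi\circ F^n)\big|\le C\,L(\phi)L(\psi)\,\frac{(\log n)^{p+1}}{n^{p}}.
\]
Under $\mu$, the processes $t\mapsto n^{-1/2}\sum_{j<nt}(\phi\circ F^j-\int\phi\,d\mu)$ converge in law to a Brownian motion with variance $\sigma^2(\phi)=\sum_{n\in\ZZ}\Cov_\mu(\phi,\phi\circ F^{|n|})\geq0$.
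\end{maintheorem}

The exponents are optimal already for observables of the present state. Let $\sigma_T^2$ be the value of $\sigma^2(\xi_0)$ when all $g_k$ vanish. It is the asymptotic variance of the identity function for $T$.

\begin{proposition}\label{pr:opt}
In the setting of Theorem \ref{thA}, let $g_k(x)=c_kx$, where $k^pc_k$ has a nonzero limit.
\begin{enumerate}
\item Start on the diagonal, with a density $\rho$ such that $\int x\rho\,dx\ne\int\xi_0\,d\mu$. Then $\EE x_n-\int\xi_0\,d\mu$ and $\EE T(x_n)-\int T(\xi_0)\,d\mu$ are not both $o(n^{1-p})$.
\item If $\sigma_T^2>0$ and $\eps_0$ is small enough, then the equilibrium covariances $\Cov(x_0,x_n)$ and $\Cov(x_0,T(x_n))$ are not both $o(n^{-p})$.
\end{enumerate}
\end{proposition}

We now turn to the Caputo difference equation of order $\alpha\in(0,1)$ associated with $T$. In the summed form used in \cite{WB}, it reads
\begin{equation}\label{eq:frac}
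x_n=x_0+\sum_{j=1}^n\frac{\Gamma(n-j+\alpha)}{\Gamma(\alpha)\,\Gamma(n-j+1)}\big(T(x_{j-1})-x_{j-1}\big).
\end{equation}
For $\alpha=1$ this is the iteration $x_n=T(x_{n-1})$.

\begin{corollary}\label{co:frac}
Let $T$ satisfy {\rm(H1)--(H3)}. There is $\alpha_0<1$ such that, for $\alpha_0<\alpha<1$, Theorems \ref{thA} and \ref{thB} hold for \eqref{eq:frac} with $p=1+\alpha$. In particular, almost all initial values $x_0$ have the same time averages. Up to logarithmic factors, equilibrium is approached at rate $n^{-\alpha}$ and correlations decay at rate $n^{-1-\alpha}$.
\end{corollary}

\begin{corollary}\label{co:tent}
Let $T(x)=1-s|x|$ with $\sqrt2<s<2$, and suppose that $0$ is not periodic. This excludes only countably many $s$, none of them rational. Then the conclusions of Corollary \ref{co:frac} hold on a neighborhood of $[1-s,1]$, and neither of the exponents $\alpha$ and $1+\alpha$ can be improved.
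\end{corollary}

\begin{remark}
The results are perturbative and use uniform expansion. They do not cover small orders $\alpha$, nor the fractional logistic map. We do not know whether a logarithmic factor is necessary.
\end{remark}

\subsection{Organization of the text}

Section \ref{sec:curves} introduces families of curves in $\Omega$ and controls their regularity under iteration. Section \ref{sec:infl} contains the main estimate, on the influence of a single past state. Theorems \ref{thA} and \ref{thB} are deduced in Section \ref{sec:stat}. Proposition \ref{pr:opt} is proved in Section \ref{sec:opt}, and the corollaries in Section \ref{sec:frac}. The notation is collected in Section \ref{sec:not}.

\section{Families of curves in the space of histories}\label{sec:curves}

In this section we show that densities carried by curves keep a bounded variation under iteration. We also show that, over a fixed number of steps, their marginals mix as they do for $T$.

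Throughout the paper, $C$ and $c$ denote positive constants depending only on $T,p_0,p_1$. We set
\[
\zeta=\sum_{k\geq0}(k+1)^{-p_0},\qquad\theta=\frac2{1+\kappa},\qquad D=\sup|T''|+1,\qquad M=\frac D{1-\theta}.
\]
We take $\eps_0$ so small that $f(\Omega)\subset I$, $\kappa-\eps_0\zeta\ge1/\theta$ and $\eps_0\zeta(1+M)\le1$. It will be reduced finitely many times.

We use two standard facts on variation. First, $\|u\|_1\le\|u\|_\infty\le\frac12\var u$ for $u$ supported in $I$. Second, by the coarea formula, every $\rho\ge0$ of bounded variation is a superposition of indicators of intervals $U$:
\begin{equation}\label{eq:layer}
\rho=\int1_U\,d\pi(U),\qquad\int|U|\,d\pi(U)=\int\rho,\qquad 2\int d\pi=\var\rho.
\end{equation}

\subsection{Curves and their images}

\begin{definition}
A \emph{curve} is a map $\gamma=(\gamma_k)_{k\geq0}$ from an interval $J\subset I$ to $\Omega$, with $\gamma_0(x)=x$, whose coordinates are $C^2$ and satisfy
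\begin{equation}\label{eq:curve}
|\gamma_k'|\le\beta_k,\qquad|\gamma_k''|\le M\beta_k
\end{equation}
with $\beta_k=1$. It is \emph{unstable} if \eqref{eq:curve} holds with $\beta_k=\theta^k$, and \emph{flat} if $\gamma(x)=(x,z)$ with $z$ constant. An unstable curve is \emph{anchored at} $z=(z_1,z_2,\dots)$ if $|\gamma_k-z_k|\le\theta^{k-1}$ for all $k\ge1$.
\end{definition}

On the intersection of $J$ with a branch interval, $|(f\circ\gamma)'|\ge1/\theta$ and $|(f\circ\gamma)''|\le D$. So $f\circ\gamma$ has there an inverse $h$ with
\begin{equation}\label{eq:h}
|h'|\le\theta,\qquad|h''|\le D\theta^2|h'|.
\end{equation}
The image of this piece under $F$ is parametrized by
\begin{equation}\label{eq:image}
y\mapsto\big(y,\gamma(h(y))\big).
\end{equation}
Let $h$ be any $C^2$ map into $J$ satisfying \eqref{eq:h}. Since $M\theta+D=M$, the bounds \eqref{eq:curve} give $|(\gamma_k\circ h)'|\le\theta\beta_k$ and $|(\gamma_k\circ h)''|\le M\theta\beta_k$. Hence \eqref{eq:image} is a curve, and we also obtain the following.

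\begin{remark}\label{rm:anchor}
If $\gamma$ is unstable, all curves of the form \eqref{eq:image} are unstable. They have a common anchor, namely $z_{k+1}=\gamma_k(x_*)$ for any fixed $x_*\in J$.
\end{remark}

A \emph{family} $\cG$ is a finite collection of pairs $(\gamma,\rho)$, where $\gamma$ is a curve and $\rho\ge0$ has bounded variation and vanishes outside the domain of $\gamma$. We call $\cG$ unstable, or anchored at $z$, if all its curves are. Its measure, mass and variation are defined by
\[
\int\phi\,dm_\cG=\sum\int(\phi\circ\gamma)\,\rho,\qquad|\cG|=\sum\int\rho,\qquad V(\cG)=\sum\var\rho.
\]
The $\xi_0$-marginal of $m_\cG$ has density $\sum\rho$, whose variation is at most $V(\cG)$. The image family $F_*\cG$ consists of the curves \eqref{eq:image} with the densities $(\rho\circ h)|h'|$, one for each pair and each branch. Its measure is $F_*m_\cG$.

\subsection{A Lasota--Yorke inequality for families}

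The role of (H2) in the next lemma is the usual one in perturbation theory; see \cite{Ke,BK}.

\begin{lemma}\label{le:LY}
There are $C_1>0$ and $\lambda\in(0,1)$ such that, for small $\eps_0$, every family satisfies
\[
V(F^n_*\cG)\le C_1\lambda^nV(\cG)+C_1|\cG|,\qquad n\geq0.
\]
\end{lemma}

\begin{proof}
Consider a pair $(\gamma,1_U)$ with $U$ an interval. The points of $U$ with a given itinerary of length $n$ form an interval. Its image carries the density $|H'|$, where $H$ is a composition of $n$ maps satisfying \eqref{eq:h}. Thus $|H'|\le\theta^n$ and $|H''|\le M|H'|$. If $K_n$ is the number of itineraries that occur, then
\begin{equation}\label{eq:count}
V(F^n_*(\gamma,1_U))\le(2+M)\theta^nK_n.
\end{equation}
Put $m=\#\cC$, so that $K_n\le(m+1)^n$, and fix $n_0$ with $(2+M)2^m\theta^{n_0}\le1$.

We claim that $K_{n_0}\le2^m$ whenever $\eps$ and $|U|$ are small enough. Otherwise there is a sequence of examples in which $\eps\to0$, the intervals $U$ shrink to a point $y_0$, and the same $2^m+1$ itineraries occur. In the limit, each of these itineraries is followed by a sequence $y_0,y_1,\dots$, where $y_j$ lies in the closure of the prescribed branch interval and $y_{j+1}$ is its image under that branch. Such itineraries form a tree which forks, in two, only when $y_j\in\cC$. By (H2) each path meets $\cC$ at most $m$ times. So there are at most $2^m$ paths, a contradiction.

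It follows that $V(F^{n_0}_*(\gamma,1_U))\le1+C|U|$ for all $U$. By \eqref{eq:layer}, $V(F_*^{n_0}\cG)\le\frac12V(\cG)+C|\cG|$. In the same way \eqref{eq:count} gives $V(F^n_*\cG)\le CV(\cG)$ for $n<n_0$. Since mass is preserved, iteration proves the lemma.
\end{proof}

In particular, for all $n\geq0$ and $r>0$,
\begin{equation}\label{eq:near}
m_\cG\{\xi:\operatorname{dist}((F^n\xi)_0,\cC)\le r\}\le CrV(\cG).
\end{equation}

\subsection{Contraction of the marginals}

Let $P$ be the transfer operator of $T$. By the theorem of Hofbauer and Keller \cite{HK}, (H1) and (H3) imply that $\var P^nu\le Ce^{-cn}\var u$ whenever $\int u=0$.

For an integer $N$, a prehistory $z$ and a signed density $u$ on $I$, let $Q_zu$ be the density of the image of $u\,dx$ under $x\mapsto(F^N(x,z))_0$. We use the norm $\|u\|_*=\var u+2C_1\|u\|_1$.

\begin{lemma}\label{le:base}
One can choose $N$, and then $\eps_0$, so that $\|Q_zu\|_*\le\frac12\|u\|_*$ for all $z$ and all $u$ with $\int u=0$.
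\end{lemma}

\begin{proof}
Lemma \ref{le:LY}, applied to $u^+$ and $u^-$, gives $\var Q_zu\le C_1\lambda^N\var u+C_1\|u\|_1$. Choose $N$ so that $C_1\lambda^N\var u+2C_1\|P^Nu\|_1\le\frac14\var u$ for all $u$ of zero integral. It remains to prove that $v=Q_zu-P^Nu$ satisfies $\|v\|_1\le C\sqrt\eps\var u$.

Let $x_j=(F^j(x,z))_0$. For $j\le N$ we have $|x_j-T^jx|\le C\eps$, provided the two orbits have so far visited the same branch intervals. By \eqref{eq:near}, $|x_N-T^Nx|\le C\eps$ outside a set of $x$ of measure at most $C\eps$. Let $\chi_r$ be the uniform probability density on $[-r,r]$. Then
\[
\|v*\chi_r\|_1\le\int|u(x)|\,\|\chi_r(\cdot-x_N)-\chi_r(\cdot-T^Nx)\|_1\,dx\le C(\eps/r+\eps)\var u.
\]
Moreover $\|v-v*\chi_r\|_1\le r\var v\le Cr\var u$. Take $r=\sqrt\eps$.
\end{proof}

\section{The influence of a past state}\label{sec:infl}

In this section we prove that the state $k$ steps in the past has an influence of order about $(n+k)^{-p}$ on averages taken $n$ steps in the future. We fix $\phi$ with $L(\phi)\le1$ and put $\phi_n=\phi\circ F^n$. The oscillation of $\phi$ is at most $\zeta$.

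\subsection{A modulus of continuity and the main estimate}

Let $\omega(0)=0$ and
\[
\omega(t)=t\Big(1+\frac{\log^+(1/t)}{p+1}\Big)^{p+1},\qquad w_n=\omega(a_n),\qquad W_n=\sum_{j\ge n}w_j.
\]
The function $\omega$ is increasing, $\omega(t)\ge t$ with equality for $t\ge1$, and $\omega(st)\le\omega(s)\omega(t)$. For $n\ge2$, $w_n$ is comparable to $n^{-p}(\log n)^{p+1}$ and $W_n$ is comparable to $nw_n$. We shall use
\begin{equation}\label{eq:w}
w_{n-\ell}\le(\ell+1)^pw_n\quad(0\le\ell\le n),\qquad\sum_{j\in\ZZ}w_{|j|}w_{|n-j|}\le Cw_n.
\end{equation}
The first inequality follows from $a_{n-\ell}\le(\ell+1)^pa_n$. For the second, note that $(w_j)$ is summable and that one of $|j|$, $|n-j|$ is at least $n/2$.

\begin{definition}
For $k\ge1$, the \emph{influence} $\delta_k(n)$ is the least constant such that
\[
\Big|\int(\phi_n\circ\gamma-\phi_n\circ\gamma^*)\,\rho\Big|\le\delta_k(n)\,\omega\big(\|\gamma_k-\gamma_k^*\|_{C^1}\big)\var\rho
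\]
whenever $\gamma,\gamma^*$ are unstable curves on the same interval which differ only in coordinate $k$, and $\rho\ge0$ vanishes outside that interval.
\end{definition}

For any two unstable curves on the same interval,
\begin{equation}\label{eq:tele}
\Big|\int(\phi_n\circ\gamma-\phi_n\circ\gamma^*)\,\rho\Big|\le\var\rho\sum_{k\ge1}\delta_k(n)\,\omega\big(\|\gamma_k-\gamma^*_k\|_{C^1}\big).
\end{equation}
To see this, replace the coordinates of $\gamma$ by those of $\gamma^*$ one after the other. The intermediate curves are unstable and converge pointwise to $\gamma^*$. The function $\phi_n$ is continuous at $\gamma^*(x)$ for all but finitely many $x$, so the integrals converge too.

\begin{proposition}\label{pr:main}
If $\eps_0$ is small enough, then $\delta_k(n)\le2w_{n+k}$ for all $k\ge1$ and $n\ge0$.
\end{proposition}

Let $(P_n)$ be the assertion that $\delta_k(j)\le2w_{j+k}$ for all $k\geq1$ and all $j\le n$. Since $\delta_k(0)\le a_k$, $(P_0)$ holds. The next two lemmas assume $(P_n)$, and their constants depend neither on $n$ nor on $\eps$.

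\subsection{Families with a common remote past}

\begin{lemma}\label{le:erase}
Assume $(P_n)$. Let $\cG,\cG'$ be unstable families anchored at the same $z$. Suppose that $V(\cG),V(\cG')\le V$ and $|\cG|=|\cG'|\le\eta V$, where $\eta>0$. Then
\[
\Big|\int\phi_n\,dm_\cG-\int\phi_n\,dm_{\cG'}\Big|\le CV\omega(\eta)\,w_n.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: erasing the recent history.} Let $0\le\ell\le j\le n$. Let $z^\ell$ be $z$ preceded by $\ell$ zeros, and let $v$ be the marginal density of $F_*^\ell\cG$. On a curve of $F_*^\ell\cG$, the coordinates $1,\dots,\ell$ have $C^1$ norm at most $1$. For $k\geq1$, coordinate $\ell+k$ is within $\theta^{k-1}$ of the constant $z_k$ in the $C^1$ norm. Since $\sum_k\omega(\theta^{k-1})\le C$, \eqref{eq:tele} and $(P_n)$ give
\begin{equation}\label{eq:flatten}
\Big|\int\phi_j\,dm_\cG-\int\phi_{j-\ell}(x,z^\ell)\,v(x)\,dx\Big|\le C(\ell+1)\,w_{j-\ell}\,V(F_*^\ell\cG).
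\end{equation}
This holds for every $z$ and every unstable family anchored at $z$.

\emph{Step 2: flat curves.} Let $B_j$ be the supremum of $|\int\phi_j(x,z)u(x)\,dx|$ over all $z$ and all $u$ with $\int u=0$ and $\|u\|_*\le1$. For $j<N$ we have $B_j\le\zeta\le Cw_j$. For $N\le j\le n$, apply \eqref{eq:flatten} with $\ell=N$ to $u^+$ and $u^-$ on the flat curve $(x,z)$. The difference of the two marginals is $Q_zu$, which has zero integral. Lemmas \ref{le:LY} and \ref{le:base} give $B_j\le\frac12B_{j-N}+Cw_j$. Iterating and using \eqref{eq:w}, we get
\begin{equation}\label{eq:flat}
B_j\le Cw_j\sum_{i\geq0}2^{-i}(iN+1)^p\le Cw_j,\qquad j\le n.
\end{equation}

\emph{Step 3: small mass.} We may assume $\eta\le1$, since $|\cG|\le V$. Let $\ell\ge0$ be the least integer with $\lambda^\ell\le\eta$. Then $\eta(\ell+1)^{p+1}\le C\omega(\eta)$.

If $\ell>n$, the difference in the statement is at most $\zeta\eta V\le\zeta\eta V(\ell+1)^pw_n$, which suffices. If $\ell\le n$, Lemma \ref{le:LY} shows that $F_*^\ell\cG$ and $F^\ell_*\cG'$ have variation at most $C\eta V$. Apply \eqref{eq:flatten} with $j=n$ to both families, and then \eqref{eq:flat} to the difference of their marginals. The resulting bound is
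\[
C\eta V(\ell+1)w_{n-\ell}\le C\eta V(\ell+1)^{p+1}w_n\le CV\omega(\eta)w_n.\qedhere
\]
\end{proof}

\subsection{Feedback of the past on the present}

Let $\gamma,\gamma^*$ be unstable curves on the same interval which differ only in coordinate $k\ge1$, with $\|\gamma_k-\gamma^*_k\|_{C^1}\le t$, and let $\rho\geq0$ be a density on that interval. On each branch, let $h$ and $h^*$ be the inverses of $f\circ\gamma$ and $f\circ\gamma^*$. Consider three pairs, with curves and densities
\begin{align*}
\tilde\gamma(y)&=(y,\gamma(h(y))),&\tilde\rho&=(\rho\circ h)|h'|;\\
\hat\gamma(y)&=(y,\gamma^*(h(y))),&\tilde\rho&=(\rho\circ h)|h'|;\\
\tilde\gamma^*(y)&=(y,\gamma^*(h^*(y))),&\tilde\rho^*&=(\rho\circ h^*)|(h^*)'|.
\end{align*}
The first and the third are the true images of $(\gamma,\rho)$ and $(\gamma^*,\rho)$. The second is a hybrid: it records the history of $\gamma^*$ but moves as $\gamma$ does. The curves $\tilde\gamma$ and $\hat\gamma$ differ only in coordinate $k+1$, again by at most $t$ in the $C^1$ norm.

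\begin{lemma}\label{le:step}
Assume $(P_n)$. Summing over the branches, we have
\[
\Big|\int(\phi_{n+1}\circ\gamma^*)\,\rho-\sum\int(\phi_n\circ\hat\gamma)\,\tilde\rho\Big|\le C\omega(\eps a_kt)\,w_n\var\rho.
\]
\end{lemma}

\begin{proof}
The first integral equals $\sum\int(\phi_n\circ\tilde\gamma^*)\tilde\rho^*$, so we compare $(\tilde\gamma^*,\tilde\rho^*)$ with $(\hat\gamma,\tilde\rho)$ on one branch. Put $\eta=\eps a_kt$. The function $f\circ\gamma-f\circ\gamma^*=g_k\circ\gamma_k-g_k\circ\gamma_k^*$ has $C^1$ norm at most $2\eta$. On the common domain of $h$ and $h^*$ this gives $|h-h^*|\le2\eta$, and then $|h'-(h^*)'|\le2(D+1)\eta$. By \eqref{eq:curve}, on that domain,
\begin{equation}\label{eq:close}
\|\hat\gamma_{j+1}-\tilde\gamma^*_{j+1}\|_{C^1}\le C\eta\theta^j,\qquad j\ge0.
\end{equation}
We also have
\begin{equation}\label{eq:dens}
\|\tilde\rho-\tilde\rho^*\|_1\le C\eta\var\rho.
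\end{equation}
Indeed, by \eqref{eq:layer} it suffices to consider $\rho=1_U$. In that case the endpoints of the two image intervals differ by at most $2\eta$, and the densities differ by at most $C\eta$ on the intersection.

Split $\tilde\rho$ and $\tilde\rho^*$ into the common part $\min(\tilde\rho,\tilde\rho^*)$ and the remainders $(\tilde\rho-\tilde\rho^*)^\pm$. By Lemma \ref{le:LY}, all three functions have variation at most $C\var\rho$. By \eqref{eq:tele}, \eqref{eq:close} and $(P_n)$, the common part contributes at most
\[
Cw_n\var\rho\sum_{j\geq0}\omega(C\eta\theta^j)\le C\omega(\eta)w_n\var\rho.
\]
The remainders have equal mass, which is bounded by \eqref{eq:dens}. They are carried by $\hat\gamma$ and $\tilde\gamma^*$, and these curves have a common anchor by Remark \ref{rm:anchor} applied to $\gamma^*$. Lemma \ref{le:erase} with $V=C\var\rho$ gives the same bound for their contribution.
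\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
Assume $(P_n)$, and take $\gamma,\gamma^*,\rho$ as above, with $t=\|\gamma_k-\gamma^*_k\|_{C^1}$. Up to the error in Lemma \ref{le:step}, the integral $\int(\phi_{n+1}\circ\gamma-\phi_{n+1}\circ\gamma^*)\rho$ equals
\[
\sum\int(\phi_n\circ\tilde\gamma-\phi_n\circ\hat\gamma)\,\tilde\rho.
\]
Each term has the same form as the original integral, with one step less to go and with $k+1$ in place of $k$. So we can repeat the procedure.

After $i$ repetitions, the first curves and the densities form the family $F^i_*(\gamma,\rho)$, whose variation is at most $C\var\rho$. Each of these curves has a companion which differs from it only in coordinate $k+i$, by at most $t$. The next repetition therefore costs at most $C\omega(\eps a_{k+i}t)w_{n-i}\var\rho$. After $n+1$ repetitions the observable is $\phi$ itself, and what is left is at most $a_{n+1+k}\,t\int\rho$. Using the submultiplicativity of $\omega$ and \eqref{eq:w}, we obtain
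\[
\delta_k(n+1)\le a_{n+1+k}+C\omega(\eps)\sum_{i=0}^nw_{k+i}w_{n-i}\le\big(1+C\omega(\eps)\big)w_{n+1+k}.
\]
If $C\omega(\eps_0)\le1$, this proves $(P_{n+1})$.
\end{proof}

From now on, Lemma \ref{le:erase} and \eqref{eq:flat} hold for all $n$.

\section{Convergence to equilibrium and decay of correlations}\label{sec:stat}

We now prove Theorems \ref{thA} and \ref{thB}. We treat unstable families first and then the diagonal, which is not an unstable curve. The observables $\phi,\psi$ have Lipschitz constants at most $1$, and $\psi_n=\psi\circ F^n$.

\subsection{The limit measure}

Let $\cG_0$ consist of the flat curve $(x,0,0,\dots)$ with density $1$ on $I$. Let $\cG$ be any unstable family of mass one. Replace each of its curves by the flat curve, using \eqref{eq:tele} and Proposition \ref{pr:main}, and then apply \eqref{eq:flat}. This gives
\[
\Big|\int\phi_n\,dm_\cG-\int\phi_n\,dm_{\cG_0}\Big|\le CW_nV(\cG).
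\]
Take $\cG=F_*^j\cG_0$, whose variation is bounded in $j$. We see that $\int\phi_n\,dm_{\cG_0}$ is a Cauchy sequence. Lipschitz functions are dense in $C(\Omega)$, so $F^n_*m_{\cG_0}$ converges weakly to a probability $\mu$. For every unstable family of mass one we get
\begin{equation}\label{eq:conv}
\Big|\int\phi_n\,dm_\cG-\int\phi\,d\mu\Big|\le CW_nV(\cG).
\end{equation}
The marginal densities of $F^n_*m_{\cG_0}$ have uniformly bounded variation, and item (3) of Theorem \ref{thA} follows from Helly's theorem. In particular $F$ is continuous $\mu$-almost everywhere, so $\mu$ is invariant. Hence every $F^n$ is continuous $\mu$-almost everywhere.

\subsection{Decay of correlations}

Fix an unstable curve $\gamma$ with a probability density $\rho$. Let $\cF_j$ be the finite $\sigma$-algebra generated by the itinerary of length $j$, and put $\Delta_j=\EE[\,\cdot\mid\cF_{j+1}]-\EE[\,\cdot\mid\cF_j]$.

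\begin{lemma}\label{le:mart}
We have $\phi_n-\EE\phi_n=\sum_{j\ge0}\Delta_j\phi_n$ in $L^2$, and $\|\Delta_j\phi_n\|_2^2\le Cw_{|n-j|}^2\var\rho$.
\end{lemma}

\begin{proof}
Let $j\ge n$. On an atom of $\cF_j$, the $n$-th iterate runs through a piece of a curve over an interval of length at most $\theta^{j-n}$. So $\phi_n$ oscillates there by at most $\zeta\theta^{j-n}$. This proves the convergence, and the bound for $j\ge n$.

Let $j<n$. The atoms of $\cF_{j+1}$ of positive measure correspond to the pairs $(\gamma',\rho')$ of $F^{j+1}_*(\gamma,\rho)$ of positive mass. Let $Z$ be equal to $\var\rho'/\int\rho'$ on such an atom. Then $Z\ge2$, and $\EE Z\le C\var\rho$ by Lemma \ref{le:LY}.

Take two atoms inside the same atom of $\cF_j$, with values $Z'$ and $Z''$. Their curves have a common anchor by Remark \ref{rm:anchor}. Normalize both densities and apply Lemma \ref{le:erase} with $V=Z'+Z''$ and $\eta=1/V$. The two conditional expectations of $\phi_n$ differ by at most
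\[
CV\omega(1/V)\,w_{n-j-1}\le C(Z'+Z'')^{1/2}w_{n-j}.
\]
A conditional variance is half the mean square difference of two conditionally independent samples. Hence $\|\Delta_j\phi_n\|_2^2\le Cw_{n-j}^2\,\EE Z$.
\end{proof}

By orthogonality and \eqref{eq:w}, for all $i,n\geq0$,
\begin{equation}\label{eq:cov}
|\Cov(\psi_i,\phi_{i+n})|\le\sum_{j\geq0}\|\Delta_j\psi_i\|_2\|\Delta_j\phi_{i+n}\|_2\le Cw_n\var\rho.
\end{equation}
Apply this to $\cG_0$ and let $i\to\infty$. Since $\psi\,\phi_n$ is bounded and continuous $\mu$-almost everywhere, we obtain the first assertion of Theorem \ref{thB}.

We record one more consequence. Put $A_l=|l^{-1}\sum_{i<l}\phi_i-\int\phi\,d\mu|$. For a single pair, \eqref{eq:cov} bounds the variance of this average and \eqref{eq:conv} bounds its bias. Averaging over the normalized pairs of an unstable family $\cG$ of mass one, we get
\begin{equation}\label{eq:block}
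\int A_l\,dm_\cG\le C\Big(l^{-1/2}+\frac1l\sum_{i<l}W_i\Big)V(\cG)\le Cl^{-c}\,V(\cG).
\end{equation}

\subsection{The diagonal and time averages}

Let $\gamma$ be an initial line and $\rho$ a probability density of bounded variation, and put $\cG^j=F^j_*(\gamma,\rho)$. We approximate $\cG^j$ exponentially well by an unstable family, and use the approximation for a small multiple of $j$ further steps. A similar division of the time is made in \cite[Section 2]{AGP}.

The curves of $\cG^j$ satisfy \eqref{eq:curve} with $\beta_k=\theta^{\min(j,k)}$. On each of them, freeze every coordinate $k>j$ at one of its values. This produces an unstable family $\bar\cG^j$ with the same densities. Each point $\xi$ is replaced by a point $\bar\xi$ with $\sup_k|\xi_k-\bar\xi_k|\le\theta^j$.

If two present states lie in the same branch interval, $F$ multiplies the sup distance of the histories by at most $\Lambda=\sup|T'|+1$. By \eqref{eq:near}, the orbits of $\xi$ and $\bar\xi$ therefore stay within $\Lambda^l\theta^j$ of each other for $l$ steps, except on a set of mass at most $Cl\Lambda^l\theta^j\var\rho$. Fix $b_0>0$ with $\Lambda^{b_0}\theta<1$. Then
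\begin{equation}\label{eq:freeze}
\int|\phi_i(\xi)-\phi_i(\bar\xi)|\,dm_{\cG^j}(\xi)\le Ce^{-cj}\var\rho,\qquad0\le i\le b_0j.
\end{equation}

To prove item (2) of Theorem \ref{thA}, write $n=j+l$ with $l=\lfloor b_0n/(1+b_0)\rfloor$. By \eqref{eq:freeze}, and by \eqref{eq:conv} applied to $\bar\cG^j$, the error is at most $C(W_l+e^{-cj})\var\rho\le CW_n\var\rho$.

To prove item (1), take $\rho=1$ and $0<b\le b_0$. Choose an integer $j_0\ge1/b$ and set $j_{i+1}=j_i+\lfloor bj_i\rfloor$. By \eqref{eq:block} and \eqref{eq:freeze}, the average of $\phi_n\circ\gamma$ over $j_i\le n<j_{i+1}$ differs from $\int\phi\,d\mu$ by $O(j_i^{-c})$ in $L^1(I)$. This is summable in $i$, so these block averages converge almost everywhere. Hence so do the full time averages at the times $j_i$. At intermediate times the full average differs from the one at the preceding $j_i$ by at most $b\zeta$. Let $b\to0$ along a sequence, and let $\phi$ run through a countable set with dense span in $C(\Omega)$. This completes the proof of Theorem \ref{thA}.

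\subsection{The central limit theorem}

We use the following criterion.

\begin{theorem}[Hannan \cite{Ha}; Dedecker, Merlev\`ede and Voln\'y \cite{DMV}]
Let $(Y_n)_{n\in\ZZ}$ be a centered, square integrable stationary sequence and $(\cM_n)_{n\in\ZZ}$ a stationary filtration, both defined over an invertible ergodic system. Suppose that $Y_0$ is $\cM_\infty$-measurable, that $\EE[Y_0\mid\cM_{-\infty}]=0$, and that
\[
\sum_{j\in\ZZ}d_j<\infty,\qquad d_j=\big\|\EE[Y_0\mid\cM_j]-\EE[Y_0\mid\cM_{j-1}]\big\|_2.
\]
Then $n^{-1/2}\sum_{0\le j<nt}Y_j$ converges in law to a Brownian motion with variance $\sum_{n\in\ZZ}\EE[Y_0Y_n]$.
\end{theorem}

The measure $\mu$ defines a stationary solution $(x_n)_{n\in\ZZ}$ of \eqref{eq:rec}, which is mixing by the first part of Theorem \ref{thB}. Let $Y_n=\phi(x_n,x_{n-1},\dots)-\int\phi\,d\mu$. Let $\cM_n$ be generated by the branch intervals visited before time $n$.

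Suppose that two solutions $(x_i)$ and $(y_i)$ visit the same branch intervals before time $n$, and put $S_j=\sup_{i\le j}|x_i-y_i|$. For $i\le j<n$, the recursion gives $\kappa|x_i-y_i|\le S_{j+1}+\eps\zeta S_j$. Hence $S_j\le\theta S_{j+1}$, and $S_0\le\theta^n$ for $n\geq0$. Thus $|Y_0-\EE[Y_0\mid\cM_n]|\le\zeta\theta^n$. So $Y_0$ is $\cM_\infty$-measurable and $\sum_{j\ge0}d_j<\infty$.

For $n\geq1$, Lemma \ref{le:mart} applied to $\cG_0$ gives
\[
\big\|\EE[\phi_{i+n}\mid\cF_i]-\EE\phi_{i+n}\big\|_2^2\le C\sum_{l>n}w_l^2\le Cnw_n^2.
\]
Test this against a function of the last $R$ branch intervals visited before time $i$. Let $i\to\infty$, and then $R\to\infty$. We obtain $\|\EE[Y_0\mid\cM_{-n}]\|_2\le C\sqrt n\,w_n$, which tends to zero. By the Cauchy--Schwarz inequality, $\sum_{-2n<j\le-n}d_j\le Cnw_n$. Since $p>1$, this is summable over $n=1,2,4,\dots$. The criterion applies, and Theorem \ref{thB} is proved.

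\section{Optimality of the exponents}\label{sec:opt}

We prove Proposition \ref{pr:opt}. In both items, the recursion itself forces the tail of the memory to appear in the statistics.

For item (1), let $e_n=\EE x_n-\int\xi_0\,d\mu$ and $e'_n=\EE T(x_n)-\int T(\xi_0)\,d\mu$. By assumption $e_0\ne0$, and $x_{-k}=x_0$ for $k\geq1$. Taking expectations in \eqref{eq:rec} and using the invariance of $\mu$, we find
\[
e_{n+1}-e'_n-\sum_{k\le n}c_ke_{n-k}=e_0\sum_{k>n}c_k.
\]
Suppose that $e_n$ and $e_n'$ are $o(n^{1-p})$. The terms with $k\le n/2$ add up to $o(n^{1-p})$. Those with $n/2<k\le n$ add up to at most $Cn^{-p}\sum_{j\le n}|e_j|=o(n^{1-p})$. But the right side is asymptotic to a nonzero multiple of $n^{1-p}$, a contradiction.

For item (2), let $R(n)=\Cov(x_0,x_n)$ for the stationary solution. We first check that $\sum_{n\in\ZZ}R(n)\to\sigma_T^2$ as $\eps\to0$. By Theorem \ref{thB} the series is dominated uniformly in $\eps$ and $p$, so it suffices to treat a fixed $n\geq0$. By \eqref{eq:conv}, the $\mu$-integrals of $\xi_0$ and $\xi_0\xi_n$ are approximated by their integrals against $F^i_*m_{\cG_0}$ as $i\to\infty$, uniformly in $\eps$ and $p$. For fixed $i\geq n$ these integrals converge to those without memory, because $(F^j(x,0,0,\dots))_0\to T^jx$ for almost every $x$ and each $j\le i$. Hence $\sum_nR(n)>0$ when $\eps_0$ is small.

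Now \eqref{eq:rec} gives
\[
R(n+1)-\Cov(x_0,T(x_n))=\sum_{j\le n}c_{n-j}R(j).
\]
Suppose that $R(n)=o(n^{-p})$. The terms with $j\ge n/2$ add up to $o(n^{-p})$. For $j<n/2$ and large $n$, the ratios $c_{n-j}/c_n$ are uniformly bounded, and they tend to $1$ for each fixed $j$. By dominated convergence the right side is asymptotic to $c_n\sum_jR(j)$. So $\Cov(x_0,T(x_n))$ is not $o(n^{-p})$. This proves Proposition \ref{pr:opt}.

\section{Fractional difference equations}\label{sec:frac}

It remains to put \eqref{eq:frac} in the form \eqref{eq:rec}, and to check the hypotheses for the tent map.

\begin{proof}[Proof of Corollary \ref{co:frac}]
In terms of formal power series, \eqref{eq:frac} says that
\[
(1-u)^\alpha\sum_{n\geq0}(x_n-x_0)u^n=u\sum_{n\geq0}\big(T(x_n)-x_n\big)u^n.
\]
We have $(1-u)^\alpha=1-\alpha u-\sum_{k\ge1}c_ku^{k+1}$, where
\[
c_k=\frac\alpha{k+1}\prod_{j=1}^k\Big(1-\frac\alpha j\Big),\qquad\sum_{k\ge1}c_k=1-\alpha.
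\]
Put $c_0=\alpha-1$ and $x_{-k}=x_0$ for $k\geq1$. Comparing coefficients, we see that \eqref{eq:frac} is equivalent to
\[
x_{n+1}=T(x_n)+\sum_{k\ge0}c_kx_{n-k},
\]
started on the diagonal. Since $\prod_{j=2}^k(1-\alpha/j)\le((k+1)/2)^{-\alpha}$, we have $|c_k|\le2(1-\alpha)(k+1)^{-1-\alpha}$. So \eqref{eq:rec} holds with $p=1+\alpha$ and $\eps=2(1-\alpha)$. Apply Theorems \ref{thA} and \ref{thB} with $[p_0,p_1]=[3/2,2]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:tent}]
Equation \eqref{eq:frac} keeps its form under affine changes of variable, so we may replace $I$ by $[1-s-2r,1+r]$. For small $r>0$, $T$ maps this interval into its interior, and every orbit enters the core $[1-s,1]$. Thus (H1) holds. Condition (H3) is classical for $s>\sqrt2$, and the invariant density is supported on the core. Condition (H2) is our assumption. It can fail only if $s$ is a root of a polynomial with coefficients $\pm1$, and such a root in $(\sqrt2,2)$ is irrational.

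The observables $x$ and $T(x)$ are Lipschitz, and $k^{1+\alpha}c_k\to\alpha/\Gamma(1-\alpha)\neq0$. By Proposition \ref{pr:opt}, it only remains to show that $\sigma_T^2>0$.

The invariant density is bounded away from zero on the core \cite{Ko}. In this situation, $\sigma_T^2=0$ implies that $x-\bar x=v(Tx)-v(x)$ almost everywhere on the core, for a constant $\bar x$ and a function $v$ of bounded variation \cite{Br}. Consider a periodic orbit in the interior of the core. Sum the identity over two periods, so that orientation is preserved, and take a one-sided limit at a point of the orbit. This shows that the mean of the orbit is $\bar x$. But the fixed point $1/(1+s)$ and the cycle $\{(1\pm s)/(1+s^2)\}$ both lie in the interior of the core. Their means $1/(1+s)$ and $1/(1+s^2)$ are different, so $\sigma_T^2>0$.
\end{proof}

\section{List of norms and weights}\label{sec:not}

\begin{description}
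\item[$L(\phi)$] the Lipschitz constant on $\Omega$ for the weights $a_k=(k+1)^{-p}$.
\item[$|\cG|$, $V(\cG)$] the mass and the variation of a family. The ratio $V(\cG)/|\cG|$ is large when the mass sits on short curves.
\item[$\|\cdot\|_*$] the norm, equivalent to the variation, in which marginals of zero mean are contracted.
\item[$\omega$] the almost linear modulus which measures the effect of a small change of a curve.
\item[$\delta_k(n)$] the influence of the state $k$ steps ago on an average taken $n$ steps ahead.
\item[$w_n$, $W_n$] the rates for decay of correlations and for convergence to equilibrium.
\end{description}

\end{document}
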